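\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\tG}{\tilde G}
\newcommand{\tK}{\tilde K}
\newcommand{\tP}{\tilde P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bM}{\mathbf M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\new}{\mathrm{new}}
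\numberwithin{equation}{section}

\begin{document}
\title[Genus theta series of arbitrary level and weight]{Genus theta series and Eisenstein series of arbitrary level and weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every degree $n$, rank $m$ and level $N$ we give an explicit basis of the space spanned by the genus theta series of positive definite integral quadratic forms. For $m\le n+3$ and for $m\ge 2n+3$ this space, if nonzero, contains all holomorphic modular forms of level $N$ with the Hecke eigenvalues of the Siegel Eisenstein series. In the remaining range we exhibit a complement spanned by indefinite genera.
\end{abstract}
\maketitle

\section{Introduction}

By Siegel's theorem the genus theta series of a positive definite quadratic form is an Eisenstein series. The basis problem for Eisenstein series asks which Eisenstein series for $\Gamma_0^{(n)}(N)$ arise from quadratic forms of level dividing $N$, and which genera are needed.

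Katsurada and Schulze-Pillot \cite[Theorem 5.1]{KS} solved it for odd prime level, nontrivial character and even rank $m\ge 2n+2$. There any $n+1$ genera of a fixed signature, definite or indefinite, give a basis of the space of Eisenstein series. Their proof rests on the linear independence of local densities. Hironaka and Sato found another proof of this independence, with a version for levels that are not square free, and this led to a treatment of all square free levels; see \cite{BHS,Bo}. For arbitrary level and weight greater than $n+1$, Freitag \cite{Fr2} studied the corresponding question for theta series with characteristics, and Walling \cite{Wa} expressed a given genus theta series through Eisenstein series. For small weights and level one see \cite{We}.

As far as we know, neither the span of the genus theta series nor the relations between them have been determined for general level. We do this here for all $n$, $m$ and $N$, including even level, half-integral weight, and weights in which the Eisenstein series diverge. We assume only that there is a positive definite lattice of the given rank and determinant class whose level divides $N$.

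Let $\nu(L)$ be the largest number of generators needed for a quotient $M/L$, where $M$ runs through the integral lattices containing $L$. We prove in Section 5 that the genera with $\nu(L)\le n$ on a fixed quadratic space give a basis of the span of all genus theta series on that space. We also obtain a basis of the sum $\Theta$ of these spans over all spaces of given determinant. Let $\cE$ be the space of all holomorphic forms of level $N$ with the Hecke eigenvalues of the Siegel Eisenstein series at almost all primes. Then $\Theta=\cE$ for $m\le n+3$ and for $m\ge 2n+3$. For $n+4\le m\le 2n+2$, a basis of a complement of $\Theta$ in $\cE$ is given by the genera of signature $(m-2,2)$ that split off $m-n-1$ unimodular hyperbolic planes at every prime. We deduce the complete list of cases with $\Theta=\cE$, and the invariance of $\Theta$ under $T(p)$.

If $N$ is not square free there can be Eisenstein series with other Hecke eigenvalues. In Section 6 we find exactly when this happens. For $m>2n+2$, the genus theta series span all Siegel Eisenstein series for $\Gamma_0^{(n)}(N)$ if and only if the largest $f$ with $f^2\mid N$ divides $24$ (for odd $n$) or $12$ (for even $n$).

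We compute no local densities. Instead we attach to each lattice an irreducible representation of the metaplectic cover of $Sp_n(\Z_p)$ (Section 4), by a method that comes from the theorem of Nebe, Rains and Sloane \cite{NRS} on invariants of Weil representations. Small weights are reduced to degree one by Fourier--Jacobi coefficients, as in Ikeda's work \cite{Ik}. The main results that we quote are the description of the degenerate principal series by Kudla, Rallis and Sweet, and Shimura's theorem on Hecke summation.

\section{Preliminaries}

Quadratic spaces $(V,q)$ over $\Q$ or $\Q_p$ are nondegenerate, with bilinear form $B(x,y)=q(x+y)-q(x)-q(y)$. For $x\in V^n$ put $q(x)=(\frac12B(x_i,x_j))$. The square class of the determinant of this matrix for a basis is $\det V$. A symmetric matrix also denotes the space it defines.

A \emph{lattice} always has full rank and integral values of $q$. Its discriminant form is $D_L=L^\#/L$, and its level divides $N$ if $Nq(L^\#)$ is integral. The lattices $M\supseteq L$ correspond to the isotropic subgroups of $D_L$, and their levels divide that of $L$. We let $\nu(L)$ be the least $r$ such that all these groups $M/L$ can be generated by $r$ elements. Thus $\nu(L)=\max_p\nu(L_p)$, and $\nu(M)\le\nu(L)$ for $M\supseteq L$. We write $L(a)$ for $L$ with the form $aq$, and $H$ for the hyperbolic plane $q=xy$, as a lattice or as a space.

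Fix $m,n,N\ge1$ and a positive rational square class $d$. Let $\cG$ be the set of genera of positive definite lattices of rank $m$, determinant class $d$ and level dividing $N$. \emph{We assume $\cG\neq\emptyset$} and fix such a lattice $L^0$, on a space $V^0$. Put $\Delta=(-1)^{m(m-1)/2}d$, and let $\chi$ be the character of $\Q(\sqrt\Delta)$. Let $\cM(N)$ be the space of holomorphic modular forms of degree $n$ and weight $m/2$ that transform under $\Gamma_0^{(n)}(N)$ like the theta series of $L^0$. The genus theta series $\vartheta^{(n)}(\gen L)$ of the genera in $\cG$ span a subspace $\Theta$ of $\cM(N)$. Those on a fixed space $V$ span $\Theta_V$.

We use the following facts on quadratic forms.
\begin{itemize}
\item[(Q1)] Over $\Q_p$ there is at most one space $V^*\not\cong V$ with the dimension and determinant of $V$. It exists if $\dim V\ge3$, and the dimensions of the two anisotropic kernels add up to $4$. If we replace $V^0_p$ by $(V_p^0)^*$ at an even (odd) number of primes, we get the completions of a positive definite space (a space of signature $(m-2,2)$).
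\item[(Q2)] A rational space $V$ of dimension $m$ and determinant $d$ carries a lattice of level dividing $N$ if and only if $V_p\cong V_p^0$ for all $p\nmid N$. Indeed, the level of a maximal $\Z_p$-lattice depends only on the Witt class, and the classes of $V_p$ and $V_p^*$ differ by the norm form of the quaternion division algebra, whose maximal order has level $p$.
\item[(Q3)] Two lattices on the same $\Q_p$-space with isometric discriminant forms are isometric \cite[\S1.9]{Ni}.
\end{itemize}

Let $G=G_n=Sp_n$, let $P$ be its Siegel parabolic, and let $u(X)$, $\bar u(X)$ be the upper and lower unipotent matrices with symmetric block $X$. Depending on the context, $K$ is $G(\Z_p)$ or $G(\hat\Z)$, and $K_0(N)$ is the usual subgroup. A tilde denotes the preimage in the metaplectic double cover; unipotent elements are lifted canonically. Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(x)=e^{2\pi ix}$. The Weil representation $\omega$ of $\tG(\Q_p)$ on $\cS(V^n)$, where $\dim V=m$ and $\det V=d$, satisfies
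\[
\omega(u(X))\varphi(x)=\psi(\tr Xq(x))\varphi(x),\qquad
\omega(b)\varphi(x)=\eta(b)|\det a|^{m/2}\varphi(xa)
\]
for $b$ over $\diag(a,{}^ta^{-1})$. Here $\eta$ is a unitary character that depends only on $\Delta$ and $m\bmod 2$. We extend $\eta$ and $\det b:=\det a$ to $\tP$, trivially on the $u(X)$.

Let $e_L$ be the characteristic function of $L^n$. If the level of $L$ divides $N$, then $\tK_0(N)$ acts on $e_L$ by a character $\eta_N$. It is the only character that equals $\eta$ on $\tP(\Z_p)$ and is trivial on the $\bar u(X)$ with $X\equiv0\bmod N$, since these elements generate $\tK_0(N)$.

Let $I_p$ be the space of smooth functions on $\tG(\Q_p)$ with $\Phi(bg)=\eta(b)|\det b|^{m/2}\Phi(g)$ for $b\in\tP(\Q_p)$. Put $\lambda(\varphi)(g)=\omega(g)\varphi(0)$ and $\Phi_L=\lambda(e_L)$, and let $R(V)=R_n(V)\subseteq I_p$ be the image of $\lambda$. We put $R(V^*)=0$ if $V^*$ does not exist. The following results are due to Rallis \cite{Ra}, Kudla and Rallis \cite{KR1} and, for odd $m$, Sweet; see \cite[\S5]{GQT} for a statement covering both parities.
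\begin{itemize}
\item[(R1)] $R(V)$ is the space of $O(V)$-coinvariants of $\cS(V^n)$.
\item[(R2)] If $m\le n+1$, then $R(V)$ is irreducible and $R(V)\oplus R(V^*)$ is the largest semisimple submodule of $I_p$. It equals $I_p$ if $m=n+1$.
\item[(R3)] If $m\ge n+2$, then $I_p=R(V)+R(V^*)$, and $R(V)\cap R(V^*)$ is the only irreducible submodule of $I_p$. The quotient of $R(V)$ by it is $R(V')$ if $V=V'\perp H^{m-n-1}$, and is zero if there is no such $V'$.
\end{itemize}
For nondegenerate $T$ the set $\{x\in V^n: q(x)=T\}$ is empty or one $O(V)$-orbit, by Witt's theorem. This gives:
\begin{itemize}
\item[(R4)] A linear form on $R(V)$ that transforms under the $u(X)$ by $\psi(\tr TX)$ is a multiple of $\lambda(\varphi)\mapsto\int_{q(x)=T}\varphi$. It is zero if $V$ does not represent $T$.
\end{itemize}
We write $I$, and $R(V)$, $\Phi_L$ for rational $V$, $L$, for the restricted tensor products over all finite primes.

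The space $\bM=\bM^{(n)}_m$ of holomorphic modular forms of degree $n$ and weight $m/2$ for arbitrary congruence subgroups is an admissible $\tG(\A_f)$-module. Its $\eta_N$-eigenspace under $\tK_0(N)$ is $\cM(N)$. The Fourier coefficients $A_T$ satisfy
\begin{equation}\label{eq:coeff}
A_T(u(X)F)=\psi(\tr TX)A_T(F),\qquad A_T(bF)=\eta(b)|\det a|^{m/2}A_{T[a]}(F)
\end{equation}
for $b$ over $\diag(a,{}^ta^{-1})$ with $a\in GL_n(\Q)$; the absolute value is that of the finite ideles. By the theory of singular forms \cite{Re,Fr1}, a nonzero $F\in\bM$ has $A_T(F)\ne0$ for some $T>0$ if $m\ge n$. If $m<n$, then $A_T(F)\ne0$ implies $\operatorname{rank}T\le m$.

For $p\nmid 2N$ the spherical Hecke algebra $\mathcal H_p$ of $\tG(\Q_p)$, which corresponds to the operators $T_i(p^2)$, acts on $\Phi_{L^0_p}$ by the character with Satake parameters $\chi(p)p^{j-m/2}$, $1\le j\le n$. These are the eigenvalues of the Siegel Eisenstein series. Let $\bE=\bE^{(n)}_{m,d}$ be the submodule of all $F\in\bM$ on which $\mathcal H_p$ acts by this character for almost all $p$, and put
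\[
\cE=\bE\cap\cM(N).
\]
The values of $F\in\bM$ at the zero-dimensional cusps are recorded by the function $c(F)(g)=A_0(gF)$ on $\tG(\A_f)$.

Let $V$ be positive definite. The theta series of $\varphi\in\cS(V(\A_f)^n)$, averaged over $O(V)(\Q)\backslash O(V)(\A_f)$, depends only on $\lambda(\varphi)$ by (R1). Hence it lies in $\bE$, and $c$ maps it to $\lambda(\varphi)$. In particular
\begin{equation}\label{eq:theta}
R(V)\subseteq c(\bE),\qquad \Theta\subseteq\cE,\qquad c(\vartheta^{(n)}(\gen L))=\Phi_L .
\end{equation}

\section{Eisenstein series and values at the cusps}

We show that a form in $\cE$ is determined by its values at the zero-dimensional cusps. For weight greater than $n+1$ a result of this kind is due to Freitag \cite{Fr2}. Let $\Si_r:\bM_m^{(n)}\to\bM_m^{(r)}$ be the Siegel operator, so that $\Si_0=A_0$.

\begin{lemma}\label{lem:siegel}
If $F\in\bE$, then $\Si_rF\in\bE^{(r)}_{m,d}$ for $1\le r<n$, and $c(F)\in I$.
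\end{lemma}

\begin{proof}
Let $0\le r<n$, and consider the parabolic with Levi factor $GL_{n-r}\times G_r$. The map $\Si_r$ is invariant under its unipotent radical and commutes with $\tG_r(\A_f)$. By \eqref{eq:coeff} and strong approximation for $SL_{n-r}$, it is a sum, finite on each form, of maps $\Si_{r,\xi}$ under which $GL_{n-r}(\A_f)$ acts by $\eta\,|\det|^{m/2}\,\xi\circ\det$. Here $\xi$ runs through the characters of the profinite group $\A_f^\times/\Q^\times$.

For almost all $p$ and $h\in\mathcal H_p$ we have Zharkovskaya's relation $\Si_{r,\xi}(hF)=h^*\Si_{r,\xi}(F)$ (cf.\ \cite{AZ}). The map $h\mapsto h^*$ is the surjection onto the Hecke algebra of degree $r$ that specializes $n-r$ Satake variables to $\xi_p(p)\chi(p)p^{j-m/2}$, $r<j\le n$. So if $\Si_{r,\xi}(F)\ne0$, it is an eigenform whose parameters, together with these numbers, are those of $F$ up to inversion. This forces $\xi_p(p)=1$ for almost all $p$. Hence $\xi=1$, and both assertions follow.
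\end{proof}

We recall the Fourier--Jacobi functor; see \cite{Ik}. Let $S$ be a positive definite rational matrix of size $n-1$. The unipotent radical of the parabolic with Levi factor $GL_{n-1}\times G_1$ is a Heisenberg group with center $\{u(X\perp0)\}$. By the Stone--von Neumann theorem, the largest quotient of a smooth module $\pi$ on which this center acts by $\psi(\tr SX)$ has the form $\omega_S\otimes J_S(\pi)$. Here $\omega_S$ is the Schr\"odinger--Weil representation on $\cS(S)$, and $J_S$ is an exact functor to $\tG_1$-modules. This holds over $\Q_p$ and over $\A_f$.

For $\pi\subseteq\bM$ and $m\ge n$, the theta decomposition of the Fourier--Jacobi coefficient of index $S$ gives a homomorphism
\begin{equation}\label{eq:FJ}
J_S(\pi)\longrightarrow\bM^{(1)}_{m-n+1}.
\end{equation}
Its image contains $\sum_tA_{S\perp t}(F)e^{2\pi itz}$ for $F\in\pi$, and it consists of cusp forms if $\pi$ does. For $n=1$ the matrix $S$ is empty and $J_S(\pi)=\pi$.

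\begin{lemma}\label{lem:FJ}
If $V=S\perp U$, over $\Q_p$ or over $\Q$, then $J_S(R_n(V))\cong R_1(U)$.
\end{lemma}

\begin{proof}
The quotient of $\cS(V^n)$ in question is $\cS(\Omega\times V)$, where $\Omega=\{x\in V^{n-1}:q(x)=S\}\cong O(V)/O(U)$. Its $O(V)$-coinvariants are the $O(U)$-coinvariants of $\cS(V)=\cS(S)\otimes\cS(U)$, and the Heisenberg group acts on the first factor only. Now apply (R1) to $V$ and to $U$.
\end{proof}

\begin{proposition}\label{prop:cusp}
If $m\ge n+1$, then $\bE$ contains no nonzero cusp form. If $m=n$, then $\cE$ contains none.
\end{proposition}

\begin{proof}
Let $F$ be such a form. The module of cusp forms is unitary. So for all $p$ outside a finite set $\mathcal P$, which we take to contain the divisors of $2N$, the form $F$ generates under $\tG(\Q_p)$ the spherical irreducible constituent $\sigma_p$ of $I_p$. This is a constituent of $R(V^0_p)$.

Let $m\ge n+1$. By \eqref{eq:coeff}, some coefficient $A_{S\perp t}$ is nonzero on the module $\pi$ generated by $F$. For almost all $p$ we can write $V_p^0=S\perp U_p$. By Lemma \ref{lem:FJ}, the image of \eqref{eq:FJ} is then a nonzero module of cusp forms whose constituents at $p$ occur in $R_1(U_p)$. Thus it lies in $\bE^{(1)}_{m-n+1,\,d\det S}$, and we may assume $n=1$, $m\ge2$.

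Suppose $m\ge5$. The Hecke operator of $\diag(p,p^{-1})$ is a sum of $p^2+p$ translations by elements of $\tP$, so its eigenvalue on $F$ has absolute value at most $p^2+p$. But $|\Phi_{L_p^0}|$ equals $p^{m/2}$ at one of these elements and is at most $1$ at the others. This is a contradiction for large $p$.

Suppose $m=3$ or $4$, and let $A_t(F)\ne0$; then $t>0$. Choose $p\notin\mathcal P$ such that $-dt$ is not a square in $\Q_p$ if $m=3$, and such that $\chi(p)=1$ if $m=4$. Then $V^0_p=V'\perp H^{m-2}$ with $V'=\langle-d\rangle$ or $V'=0$, and $\sigma_p=R(V')$ by (R3). As $V'$ does not represent $t$, this contradicts (R4).

Suppose $m=2$. Decomposing a dilate of $F$ under the classical Hecke operators, we find a cuspidal newform of weight one whose parameters satisfy $\alpha_p/\beta_p=\chi(p)$ for almost all $p$. Its Rankin--Selberg convolution with its conjugate is $\zeta(s)^2L(s,\chi)^2$ up to finitely many Euler factors. This has a double pole at $s=1$, whereas for a cusp form the pole is simple.

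Now let $m=n$ and $F\in\cE$. Normalize $F$ so that $A_{T_0}(F)=1$ for some $T_0>0$. Choose $Q$ such that $T\equiv T_0\bmod Q$ implies $T\cong T_0$ over $\Z_p$ for all $p\in\mathcal P$. We claim that $A_T(F)\ge0$ for all such $T$.

Let $A_T(F)\ne0$. For $p\notin\mathcal P$ we have $\sigma_p=R(V_p^0)$ by (R2), so $T\cong V_p^0\cong T_0$ over $\Q_p$ by (R4). By the Hasse--Minkowski theorem $T=T_0[a]$ with $a\in GL_n(\Q)$. For $p\in\mathcal P$ we have $a\in SO(T_0)(\Q_p)GL_n(\Z_p)$, because every $\Z_p$-lattice admits a reflection. By weak approximation for $SO(T_0)$ we may therefore assume $a\in GL_n(\Z_p)$ for $p\in\mathcal P$. Let $b$ lie over $\diag(a,{}^ta^{-1})$. Its components at $\mathcal P$ act on $F$ by $\eta$, since $F\in\cM(N)$. So \eqref{eq:coeff} and (R4) give
\[
A_T(F)=\prod_{p\notin\mathcal P}\frac{\int_{q(x)=T_0}e_{L^0_p}(xa)\,dx}{\int_{q(x)=T_0}e_{L^0_p}(x)\,dx}\ \ge\ 0 ,
\]
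where almost all factors are $1$.

The part $F_0$ of the Fourier series of $F$ with $T\equiv T_0\bmod Q$ is a linear combination of rational translates of $F$. It is thus a cusp form, and $F_0(iy1_n)\to0$ as $y\to0$. By the claim, however, $F_0(iy1_n)\ge e^{-2\pi y\tr T_0}$.
\end{proof}

\begin{proposition}\label{prop:c}
The map $c$ is injective on $\cE$, and on $\bE$ if $m\ge n+1$. If $m\ge n+4$, then $c:\bE\to I$ is an isomorphism, whose inverse is given by Eisenstein series.
\end{proposition}

\begin{proof}
Let $m\ge n$, $0\ne F\in\bE$ and $c(F)=0$. Let $r\le n$ be minimal with $\Si_r(gF)\ne0$ for some $g\in\tG(\A_f)$. Then $r\ge1$, and $\Si_r(gF)$ is a cusp form in $\bE^{(r)}_{m,d}$. Proposition \ref{prop:cusp} shows that $r=n=m$, so that $F$ is a cusp form, and then that $F\notin\cE$. If $m<n$, the operator $\Si_m$ is injective on $\cM(N)$, because all nonzero Fourier coefficients have rank at most $m$. This reduces us to the case $n=m$.

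Let $k=m/2>(n+3)/2$. Shimura proved that the Siegel Eisenstein series $\sum(\det Y)^s|_k\gamma$ of any congruence subgroup is then finite at $s=0$, with a holomorphic modular form as its value (\cite{Sh1,Sh2}, \cite[\S17]{Sh3}). So the value at $s=0$ of the Eisenstein series of $\Phi\in I$ defines a homomorphism $E:I\to\bM$, whose image lies in $\bE$.

Consider the constant term of this Eisenstein series along the Borel subgroup. At $s=0$ the identity of the Weyl group contributes $\Phi$, with normalized exponent $(k-n,\dots,k-1)$. The exponent of every other term has $1-k$ among its entries, and $1-k<k-n$. The constant term of the holomorphic form $E(\Phi)$ has the first exponent only. Hence $c(E(\Phi))=\Phi$.
\end{proof}

Let $m\ge n+1$, and let $L$ be an indefinite lattice of rank $m$ and determinant class $d$. If $\Phi_L\in c(\bE)$, we define $\vartheta^{(n)}(\gen L)=c^{-1}(\Phi_L)$. This always applies if $m\ge n+4$. The definition is in the spirit of Kudla's matching principle \cite{Ku}; see Remark \ref{rem:final}\,a) for the comparison with \cite{KS}.

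\section{Action of $Sp_n(\Z_p)$ and local lattices}

In this section $p$ is any prime, and spaces and lattices are taken over $\Q_p$ and $\Z_p$. We allow all spaces with the given character $\eta$, of any dimension. As a $\tK$-module $I_p=\Ind_{\tP(\Z_p)}^{\tK}\eta$ does not depend on the dimension, so all $R(V)$ are $\tK$-submodules of it. Its irreducible constituents will be called \emph{types}. A vector on which $\tP(\Z_p)$ acts by $\eta$ is an \emph{$\eta$-vector}.

Let $W_L\subseteq\cS(V^n)$ be the space of functions on $(L^\#)^n/L^n=D_L^n$. It is a unitary $\tK$-module and contains $W_M$ for $M\supseteq L$. As is usual for Weil representations (cf.\ \cite{Br}), let $W_L^\new$ be the orthogonal complement of $\sum_{M\supsetneq L}W_M$. Then $W_L=\sum_{M\supseteq L}W_M^\new$. Let $e_L^\new$ be the projection of $e_L$ to $W_L^\new$.

\begin{lemma}\label{lem:new}
The $\eta$-vectors of $W_L$ are the linear combinations of the $e_M$ with $M\supseteq L$. Those of $W_L^\new$ are the multiples of $e_L^\new$, and $e_L^\new\ne0$ if and only if $\nu(L)\le n$.
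\end{lemma}

\begin{proof}
An $\eta$-vector is a $GL_n(\Z_p)$-invariant function on $D_L^n$ supported on tuples that generate isotropic subgroups. The tuples generating a given subgroup form at most one orbit. M\"obius inversion gives the first assertion, and projection gives the second.

If $\nu(L)\le n$, every isotropic subgroup is generated by some $n$-tuple, so the $e_M$ are linearly independent. The $\eta$-vectors of $\sum_{M\supsetneq L}W_M$ are spanned by the $e_M$ with $M\ne L$. Hence $e_L^\new\ne0$.

If $\nu(L)>n$, there is a lattice $M$ with $M/L\cong(\Z/p\Z)^{n+1}$. No $n$-tuple generates this group, so M\"obius inversion gives
\begin{equation}\label{eq:relation}
\sum_{j=0}^{n+1}(-1)^jp^{j(j-1)/2}\sum_{\substack{L\subseteq L'\subseteq M\\ (M:L')=p^j}}e_{L'}=0 .
\end{equation}
Thus $e_L^\new=0$.
\end{proof}

For $\nu(L)\le n$ let $\tau_L$ be the $\tK$-module generated by $e_L^\new$. It is irreducible, since a decomposition would produce two independent $\eta$-vectors. By the lemma, every irreducible constituent of $W_L$ with a nonzero $\eta$-vector is isomorphic to some $\tau_M$ with $M\supseteq L$. As $W_H$ is trivial, $\tau_{L\perp H}\cong\tau_L$.

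The next lemma is a case of the theorem of Nebe, Rains and Sloane \cite[Chapter 5]{NRS}. We include a short version of their argument.

\begin{lemma}\label{lem:NRS}
If $L$ lies on a hyperbolic space, the $\tK$-invariants of $W_L$ are spanned by the $e_M$ with $M=M^\#\supseteq L$.
\end{lemma}

\begin{proof}
Here $\eta=1$. It suffices to show that $W_M^\new$ has no invariant $v\ne0$ if $D_M\ne0$. Such a $v$ is a multiple of $e_M^\new$, and $e_M^\new(0)$ is a positive multiple of $\|e_M^\new\|^2$. So we may assume $v(0)=1$.

The value $v(x)$ depends only on the subgroup $A$ generated by $x$, and it vanishes unless $A$ is isotropic. For isotropic $A\ne0$ the sum of $v$ over $A^n$ is zero. Hence $v(x)=-1/(p^n-1)$ if $A$ is isotropic of order $p$, and $v(x)=0$ if $A$ is cyclic of larger order. Invariance under the Fourier transform in the first variable now gives
\[
1=|D_M|^{-1/2}\sum_{y\in D_M}v(y,0,\dots,0)\le|D_M|^{-1/2},
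\]
a contradiction.
\end{proof}

We say that a type \emph{has level $N$} if it contains an $\eta_N$-eigenvector of $\tK_0(N)$.

\begin{proposition}\label{prop:types}\leavevmode
\begin{itemize}
\item[(1)] Each type $\tau$ occurs once in $I_p$, and it contains exactly one $\eta$-vector $\phi_\tau$ with $\phi_\tau(1)=1$.
\item[(2)] The map $L\mapsto\tau_L$ is a bijection from the isometry classes of lattices on $V$ with $\nu(L)\le n$ onto the types in $R(V)$.
\item[(3)] Suppose that $V$ carries a lattice of level dividing $N$. Then $\tau_L$ has level $N$ if and only if the level of $L$ divides $N$.
\item[(4)] For every $L$, the function $\Phi_L$ is a linear combination of the $\phi_{\tau_M}$ with $M\supseteq L$ and $\nu(M)\le n$. If $\nu(L)\le n$, the coefficient of $\phi_{\tau_L}$ is nonzero.
\end{itemize}
\end{proposition}

\begin{proof}
Let $L_0$ have level dividing $N$, and put $L_1=L_0\perp H(N)^n$. A partial Fourier transform identifies $W_{H(N)^n}$ with the permutation module of $K$ on the $n\times2n$ matrices over $\Z_p/N\Z_p$. The stabilizer of $(0,1_n)$ lies in $K_0(N)$, so this module contains $\Ind_{K_0(N)}^K1$. As $W_{L_0}$ contains the character $\eta_N$, the tensor product $W_{L_1}$ contains $\Ind_{\tK_0(N)}^{\tK}\eta_N$. Therefore
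\begin{equation}\label{eq:level}
\text{every type of level $N$ is isomorphic to $\tau_M$ for some $M\supseteq L_1$.}
\end{equation}

(1) By Frobenius reciprocity the multiplicity of $\tau$ is the dimension of its space of $\eta$-vectors, and evaluation at $1$ is nonzero on this space. An $\eta$-vector is fixed by $\bar u(X)$ for small $X$, so $\tau$ has level $N'$ for some multiple $N'$ of $N$. By \eqref{eq:level} for $N'$ and Lemma \ref{lem:new}, the dimension is one.

(2) Since $\cS(V^n)$ is the union of the $W_L$, every type in $R(V)$ is some $\tau_L$. Conversely, $\lambda(e_L^\new)(1)=e_L^\new(0)\ne0$, so $\tau_L$ occurs in $R(V)$.

Suppose $\tau_L\cong\tau_{L'}$. Then the subspace $W_L^\new\otimes\overline{W_{L'}^\new}$ of $W_{L\perp L'(-1)}$ contains a nonzero invariant. By Lemma \ref{lem:NRS} there is a self-dual $M\supseteq L\perp L'(-1)$ such that $e_M$ is not orthogonal to this subspace. We have $e_M\in W_{M\cap V}\otimes\overline{W_{L'}}$, hence $M\cap V=L$. In the same way $M\cap V(-1)=L'(-1)$. So the image of $M$ in $D_L\perp D_{L'}(-1)$ is an isotropic subgroup of order $(|D_L||D_{L'}|)^{1/2}$ that projects injectively to both factors. It is the graph of an isometry $D_L\cong D_{L'}$, and $L\cong L'$ by (Q3).

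(3) If the level of $L$ divides $N$, then $e_L$, and hence $e_L^\new$, is an $\eta_N$-eigenvector. Conversely, take $L_0$ on $V$ in \eqref{eq:level}. Then $\tau_{L\perp H^n}\cong\tau_M$ for a lattice $M$ on $V\perp H^n$ of level dividing $N$. By (2), $L\perp H^n\cong M$.

(4) The difference $e_L-e_L^\new$ is a linear combination of the $e_M$ with $M\supsetneq L$. If $\nu(L)\le n$, then $\lambda(e_L^\new)$ is a nonzero multiple of $\phi_{\tau_L}$; otherwise it is zero. Use induction on $|D_L|$.
\end{proof}

\begin{corollary}\label{cor:split}
Let $\dim V=m\ge n+2$, and let $L$ be a lattice on $V$ with $\nu(L)\le n$. Then $\tau_L$ fails to occur in $R(V^*)$ if and only if $L$ splits off $H^{m-n-1}$. In this case $\tau_L$ generates the $\tG(\Q_p)$-module $R(V)$.
\end{corollary}

\begin{proof}
By (R3) and multiplicity one, $\tau_L$ fails to occur in $R(V^*)$ exactly when $V=V'\perp H^{m-n-1}$ and $\tau_L$ occurs in $R(V')$. By Proposition \ref{prop:types}\,(2) this means $L\cong L'\perp H^{m-n-1}$. The module generated by $\tau_L$ then contains the only irreducible submodule $R(V)\cap R(V^*)$, and it maps onto the irreducible quotient $R(V')$.
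\end{proof}

\section{Spaces of genus theta series for arbitrary level}

We return to lattices over $\Z$. For $m\ge n+2$ let $\Sigma(L)$ be the set of primes $p\mid N$ at which $L_p$ does not split off $H^{m-n-1}$. For $m\le n+1$ put $\Sigma(L)=\emptyset$. We define two sets of genera.
\begin{itemize}
\item $\cB$ consists of the genera in $\cG$ with $\nu(L)\le n$ such that $\Q_pL\cong V_p^0$ for all $p\in\Sigma(L)$, except possibly the largest.
\item For $m\ge n+2$, $\cX$ consists of the genera of signature $(m-2,2)$, determinant class $d$ and level dividing $N$ such that $L_p$ splits off $H^{m-n-1}$ for every prime $p$. It is empty for $m\ge2n+3$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $m,n,N\ge1$ and $d>0$ be arbitrary with $\cG\ne\emptyset$.
\begin{itemize}
\item[(1)] For each positive definite $V$, the theta series of the genera in $\cG$ on $V$ with $\nu(L)\le n$ form a basis of $\Theta_V$. The theta series of the genera in $\cB$ form a basis of $\Theta$.
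\item[(2)] If $m\le n+3$, then $\cE=\Theta$.
\item[(3)] If $m\ge n+4$, the theta series of the genera in $\cB\cup\cX$ form a basis of $\cE$. In particular $\dim\cE/\Theta=|\cX|$.
\item[(4)] Let $m\ge2n+3$, or let $m=2n+2$ and $\chi\ne1$. Then $\cE=\Theta$. Moreover, let $V$ be a space of dimension $m$, determinant $d$ and any signature that carries a lattice of level dividing $N$. If $m=2n+2$, assume that all $V_p$ have Witt index at least $n$. Then the theta series of the genera on $V$ with level dividing $N$ and $\nu(L)\le n$ form a basis of $\cE$.
\end{itemize}
\end{theorem}

We prepare the proof by three intermediate results. A \emph{type} is now an irreducible $\tK$-submodule $\tau=\bigotimes\tau_p$ of $I$, and $\phi_\tau$, $\tau_L$ are the products of the local objects. The $\phi_\tau$ with $\tau$ of level $N$ form a basis of the $\eta_N$-eigenspace of $I$. We call $\tau$ \emph{definite} if it occurs in $R(V)$ for a positive definite $V$ of dimension $m$ and determinant $d$.

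\begin{lemma}\label{lem:definite}
The map $L\mapsto\tau_L$ is a bijection from $\cB$ onto the definite types of level $N$. For genera in $\cG$ with $\nu(L)\le n$, the set $\Sigma(L)$ depends only on $\tau_L$.
\end{lemma}

\begin{proof}
Let $\tau$ have level $N$ and occur in $R(V)$, with $V$ positive definite. We first arrange that $V_p\cong V_p^0$ for all $p\nmid N$.

For such $p$ we have $\tau_p=\tau_{L_p^0}$. Suppose $V_p\not\cong V_p^0$. Then $m\ge n+2$ by (R2) and multiplicity one, and $L_p^0$ does not split off $H^{m-n-1}$ by Corollary \ref{cor:split}. As $L_p^0$ is self-dual, either $m\ge2n+3$, or $m=2n+2$ and $\chi\ne1$. In the first case $R(V^0)=I$ by (R3), and we replace $V$ by $V^0$. In the second case let $\ell$ be ramified in $\Q(\sqrt\Delta)$. Then $\ell\mid N$, and both spaces over $\Q_\ell$ have Witt index $n$, so $R(V_\ell)=R(V_\ell^*)=I_\ell$. We replace $V_p$ by $V_p^0$ at all $p\nmid N$ and restore the parity in (Q1) at $\ell$.

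By (Q2) and Proposition \ref{prop:types}, now $\tau=\tau_L$ for a unique genus in $\cG$ on $V$. By (R2) and Corollary \ref{cor:split}, $\Sigma(L)$ is the set of $p\mid N$ at which $\tau_p$ occurs for both local spaces. By (Q1), the genera in $\cG$ of type $\tau$ therefore correspond to the subsets of even cardinality of $\Sigma(L)$. Exactly one of them lies in $\cB$.
\end{proof}

\begin{lemma}\label{lem:indefinite}
Let $m\ge n+2$. The map $L\mapsto\tau_L$ is a bijection from $\cX$ onto the types of level $N$ that are not definite.
\end{lemma}

\begin{proof}
For a genus in $\cX$ the group $D_L$ is generated by $2n+2-m\le n$ elements, so $\tau_L$ is defined. By Corollary \ref{cor:split}, each local component of $\tau_L$ occurs only for the space $\Q_pL$. Hence $\tau_L$ is not definite, and it determines the genus.

Conversely, let $\tau$ have level $N$ and not be definite. By (R3) we can choose spaces $V_p$ with $\tau_p\subseteq R(V_p)$, and $V_p=V_p^0$ for $p\nmid N$. By (Q1) they are the completions of a space of signature $(m-2,2)$, and no $\tau_p$ occurs in $R(V_p^*)$; otherwise $\tau$ would be definite. Now apply Proposition \ref{prop:types} and Corollary \ref{cor:split}.
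\end{proof}

\begin{proposition}\label{prop:small}
Let $n\le m\le n+3$. If $F\in\cE$ and $c(F)=\phi_\tau$, then $\tau$ is definite.
\end{proposition}

\begin{proof}
First let $m\le n+1$; here we follow an argument of Kudla and Rallis \cite{KR2}. If $m=n$, all forms in $\bM$ are square integrable, since they are bounded on Siegel sets and $(\det Y)^{m/2-n-1}$ is integrable there. So $\bM$ is semisimple. If $m=n+1$, then $I_p$ is semisimple and $c$ is injective on $\bE$. In both cases (R2) shows that each $\tau_p$ lies in some $R(V_p)$, and that the module $\bigotimes R(V_p)$ generated by $\phi_\tau$ embeds in $\bM$. Some $A_T$ with $T>0$ is nonzero on it, and by (R4) all $V_p$ represent $T$. Thus the $V_p$ are the completions of the positive definite space $T$ (if $m=n$) or $T\perp\langle d\det T\rangle$ (if $m=n+1$).

Now let $m=n+2$ or $n+3$, and suppose that $\tau$ is not definite. Then $\tau=\tau_L$ for a genus in $\cX$, on a space $V$. By Corollary \ref{cor:split} we have $R(V)\subseteq c(\bE)$. Let $\iota:c(\bE)\to\bE$ be the inverse of $c$. The Witt index of $V$ is at least $m-n-1$ at every place, including the real one. So by the Hasse--Minkowski theorem
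\[
V=S\perp U,\qquad U=U'\perp H^{\mu-2},\qquad \mu=m-n+1\in\{3,4\},
\]
where $S$ is integral and positive definite of size $n-1$, and $U'$ is negative definite of dimension $4-\mu$. Put $d'=\det U>0$ and $T=S\perp1$.

We claim that $A_T\circ\iota$ is nonzero on $R(V)$. Choose a prime $\ell$ such that $-d'$ is not a square in $\Q_\ell$. Then $U_\ell^*$ represents $1$, so $V_\ell^*=S\perp U_\ell^*$ represents $T$. Let $V^1$ be the positive definite space obtained from $V$ by changing the completion at $\ell$. It represents $T$ locally everywhere, hence globally. Taking the genus theta series of a lattice on $V^1$ that represents $T$, we see from \eqref{eq:theta} that $A_T\circ\iota$ is nonzero on $R(V^1)$.

By (R3), the $\tG(\Q_\ell)$-module $R(V^1)/(R(V^1)\cap R(V))$ is zero or a multiple of $R(V'')$, where $V_\ell^*=V''\perp H^{m-n-1}$. The space $V''$ does not represent $T$: either its dimension is $n-1$, or its dimension is $n$ and $\det V''\det T=-d'$. By (R4), $A_T\circ\iota$ cannot factor through this quotient. So it is nonzero on $R(V^1)\cap R(V)$, which proves the claim.

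By the claim, Lemma \ref{lem:FJ} and \eqref{eq:FJ} give a nonzero homomorphism $\beta:R_1(U)\to\bE^{(1)}_{\mu,d'}$. All $U_p^*$ are anisotropic, so by (R3) the module $R_1(U)$ is the whole induced representation of degree one. Let $L'$ be a lattice on $U'$, and put $L''=L'\perp H^{\mu-2}$. By Corollary \ref{cor:split}, $R_1(U)$ is generated by the type $\tau_{L''}$, which has multiplicity one. So the endomorphism $c\circ\beta$ is a scalar, and it is nonzero by Proposition \ref{prop:c}. Hence there is a holomorphic elliptic modular form $h$ of weight $\mu/2$ with $c(h)=\Phi_{L''}$.

Let $\theta$ be the theta series of the positive definite lattice $L'(-1)$, with $\theta=1$ if $\mu=4$. On $\tK$ we have $c(h)=\Phi_{L'}$ and $c(\theta)=\overline{\Phi_{L'}}$. So $h\theta$ has weight $2$, and its values $|\Phi_{L'}|^2$ at the cusps are nonnegative and not all zero. Its trace is a nonzero holomorphic modular form of weight $2$ for $SL_2(\Z)$, which is impossible.
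\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:theta} and Proposition \ref{prop:c}, we may replace each genus theta series by $\Phi_L$.

(1) Consider the genera in $\cG$ on $V$ with $\nu(L)\le n$, ordered by $|D_L|$. By Proposition \ref{prop:types}, their types are distinct, the $\phi_{\tau_L}$ span a space containing $c(\Theta_V)$, and the matrix expressing the $\Phi_L$ through them is triangular with nonzero diagonal. This proves the first assertion.

For the second, $c(\Theta)$ lies in the span of the $\phi_\tau$ with $\tau$ definite of level $N$, and these are indexed by $\cB$ (Lemma \ref{lem:definite}). Order $\cB$ lexicographically by $(|\Sigma(L)|,|D_L|)$. Let $\gen L\in\cB$ and $M\supsetneq L$. Then $\Sigma(M)\subseteq\Sigma(L)$, since a unimodular sublattice splits off. If $\Sigma(M)=\Sigma(L)$, then $\gen M$ lies in $\cB$ and precedes $\gen L$. Otherwise the genus in $\cB$ of type $\tau_M$ has the smaller set $\Sigma(M)$, and again it precedes $\gen L$. So the matrix is triangular with nonzero diagonal here too. In particular
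\begin{equation}\label{eq:span}
c(\Theta)=\operatorname{span}\{\phi_\tau:\ \tau\text{ definite of level }N\}.
\end{equation}

(2) The $\tK$-isotypic components of a form in $\cE$ lie in $\cE$. So for $m\ge n$ the assertion follows from Proposition \ref{prop:small} and \eqref{eq:span}. For $m<n$, the operator $\Si_m$ maps $\cE$ injectively into the corresponding space of degree $m$. That space is spanned by genus theta series, so it equals $\Si_m\Theta$.

(3) By Proposition \ref{prop:c}, the $\phi_\tau$ with $\tau$ of level $N$ form a basis of $c(\cE)$. The set $\cX$ is closed under passage to larger lattices. By Lemma \ref{lem:indefinite} and triangularity, its functions $\Phi_L$ form a basis of the span of those $\phi_\tau$ that are not definite. Combine this with (1) and \eqref{eq:span}.

(4) Here $\cX$ is empty, so all types of level $N$ are definite. By \eqref{eq:span}, $c(\Theta)=c(\cE)$ is the whole $\eta_N$-eigenspace of $I$. In particular the indefinite series are defined. Each $V_p$ has Witt index at least $n$; this is automatic for $m\ge2n+3$. By (Q1), $V_p^*$ then has Witt index less than $m-n-1$, and $R(V)=I$ by (R3). Now argue as in the first part of (1).
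\end{proof}

\begin{corollary}\label{cor:equal}
We have $\Theta=\cE$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $N=1$, or $m\le n+3$, or $m\ge2n+3$;
\item[(b)] $m=2n+2$, and $\chi\ne1$ or $8\mid m$;
\item[(c)] $m=2n+1\equiv\pm1\bmod8$;
\item[(d)] $m=2n\equiv0\bmod8$ and $\chi=1$.
\end{itemize}
\end{corollary}

\begin{proof}
We may assume $n+4\le m\le2n+2$. Put $m'=2n+2-m$. Taking maximal lattices, we see that $\cX\ne\emptyset$ if and only if there is a space $V$ of signature $(m-2,2)$ and determinant $d$ such that $V_p\cong V_p^0$ for $p\nmid N$ and all $V_p$ have anisotropic kernel of dimension at most $m'$. For $N=1$ there is none. Let $N>1$.

If $m'\ge3$, the condition on the kernels is empty, and we can change $V^0$ at one divisor of $N$. If $m'=2$ and $\chi\ne1$, we remove the four-dimensional kernels of $V^0$ and adjust the parity at a prime ramified in $\Q(\sqrt\Delta)$. If $m'=0$ and $\chi\ne1$, there is no such $V$.

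If $m'\in\{0,2\}$ and $\chi=1$, then $4\mid m$ and all $V_p$ must be hyperbolic. This is possible exactly for $m\equiv4\bmod8$. If $m'=1$, all $V_p$ must be Witt equivalent to $\langle\Delta\rangle$. This is possible exactly for $m-4\equiv\operatorname{sgn}\Delta\bmod8$, that is, for $m\equiv\pm3\bmod8$.
\end{proof}

\begin{corollary}
For even $m$ and all $n$ and $N$, the space $\Theta$ is invariant under $T(p)$ for all $p\nmid N$.
\end{corollary}

\begin{proof}
If $\chi(p)=1$, then $T(p)$ maps a genus theta series to a multiple of a definite one of the same level. If $\chi(p)=-1$ and $m\le2n$, it maps it to zero. For both facts see \cite[Theorem 4.3]{KS}. In the remaining case $\Theta=\cE$, and $T(p)$ commutes with the $\mathcal H_\ell$.
\end{proof}

\begin{remark}\label{rem:final}
a) Our indefinite series agree with those of \cite{KS} up to a constant factor. Indeed, for $T>0$ a linear form on $I_p$ as in (R4) is unique up to a scalar \cite{Ka}. So in the cases (3) and (4), $A_T\circ c^{-1}$ is a multiple of the product of the local Whittaker integrals. At $\Phi_L$ this product is $|D_L|^{-n/2}\prod_p\alpha_p(L,T)$, up to a root of unity depending only on the signature, where the $\alpha_p$ are the local densities. Siegel's formula for definite lattices determines the multiple.

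b) Let $N=d=p$ be an odd prime and $m\ge2n+2$. Then $\nu(L)=l$ for $|D_L|=p^{2l+1}$, so (4) gives $\dim\cE=n+1$ and a basis in each signature. The value of $\Phi_{L_p}$ at the Fourier transform in $r$ variables is $(\gamma|D_L|^{-1/2})^r$, with $\gamma$ the Weil index of $V_p$. By Vandermonde's determinant any $n+1$ genera of one signature are therefore independent. This recovers \cite[Theorem 5.1]{KS}.

c) Identity \eqref{eq:relation} gives a relation between genus theta series whenever $M/L\cong(\Z/p\Z)^{n+1}$. These relations express every genus through those with $\nu(L)\le n$. By (1) they generate all linear relations between the genus theta series on a fixed space.

d) For odd $N$ and $m\ge n+4$, the dimension of $\cE$ is the product, over $p^e\,\|\,N$, of the coefficients of $X^n$ in
\[
(1+X)^{e-1}(1-X)^{-e-1}.
\]
To see this, count the types of level $N$ by lattices on a $\Q_p$-space of large dimension. For a Jordan splitting $L=L_0\perp L_1(p)\perp\dots\perp L_e(p^e)$ we have $\nu(L)=w+\sum_{i\ge2}\operatorname{rank}L_i$, where $w$ is the Witt index of $L_1$ modulo $p$. The number $w$ and the classes of $L_2,\dots,L_e$ can be chosen freely and determine $L$, and there are two unimodular classes of each positive rank.
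\end{remark}

\section{Comparison with the full space of Eisenstein series}

For a character $\xi$ of $\hat\Z^\times/\{\pm1\}$ let $\cC_\xi$ be the space of functions on $\tK$ with
\[
\phi(bgk)=\xi(\det b)\,\eta(b)\,\phi(g)\,\eta_N(k)\qquad(b\in\tP(\hat\Z),\ k\in\tK_0(N)).
\]
By restriction to $\tK$, the map $c$ sends $\cM(N)$ into $\cC=\bigoplus_\xi\cC_\xi$, the space of all possible systems of values at the zero-dimensional cusps. For $m>2n+2$ it maps the span of the Siegel Eisenstein series attached to these cusps isomorphically onto $\cC$, and it maps $\Theta=\cE$ onto $\cC_1$.

\begin{proposition}\label{prop:full}
Let $f^2$ be the largest square dividing $N$. Then $\cC=\cC_1$ if and only if
\begin{equation}\label{eq:f}
f\mid24\ \text{ for odd $n$},\qquad f\mid12\ \text{ for even $n$}.
\end{equation}
Hence, for $m>2n+2$, the genus theta series span all Siegel Eisenstein series in $\cM(N)$ if and only if \eqref{eq:f} holds.
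\end{proposition}

\begin{proof}
The space $\cC_\xi$ is a tensor product of local spaces. Fix $p$, and let $p^e\,\|\,N$ and $p^j\,\|\,f$. For $g=\bar u(C)$ and $b=\left(\begin{smallmatrix}a&X\\0&{}^ta^{-1}\end{smallmatrix}\right)$, the lower left block of $g^{-1}bg$ is
\begin{equation}\label{eq:block}
{}^ta^{-1}C-Ca-CXC .
\end{equation}

Assume \eqref{eq:f}, and let $\phi\ne0$ lie in the local space of $\xi_p$. The double cosets $P(\Z_p)\bar u(C)P(\Z_p)$ cover $K$, so $\phi$ is nonzero at some $\bar u(C\perp C')$. By the Jordan splitting we may take $C=p^iC_0$ with $C_0$ unimodular of size $r$. Here either $r=1$, or $p=2$, $n$ is even and $C_0$ is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. We work in the subgroup $\tG_r$, which commutes with $\bar u(0\perp C')$, and claim:
\[
\xi_p(\det a)=1\quad\text{for all $a\in GL_r(\Z_p)$ with } C_0[a]\equiv C_0\bmod p^j .
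\]

We have $e-i\le j$ or $i\le j$. In the first case take $X=0$. Then $g^{-1}bg=\bar u(Y)b$ with $Y\equiv0\bmod p^e$, and the claim follows. In the second case take $X=C^{-1}\,{}^ta^{-1}-aC^{-1}$, which is integral. By \eqref{eq:block}, $b'=g^{-1}bg$ lies in $\tP(\Z_p)$, so $\xi_p(\det a)\eta(b)=\eta(b')$. Now let $L=p^iL_p^0$. Then
\[
\Phi_L(g)=|D_L|^{-r}\sum_{x\in D_L^r}\psi(-\tr Cq(x))\ne0,
\]
because the quadratic form in this Gauss sum vanishes on its radical $(L^0_p/L)^r$. As $\Phi_L$ is an $\eta$-vector, we get $\eta(b)=\eta(b')$, and the claim follows again.

If $r=1$, the claim applies to every unit $a$, since $p^j\mid24$. If $r=2$, then $p^j\mid4$, and it applies to $\diag(t,1)$ with $t\equiv1\bmod4$ and to the transposition of the two coordinates. In both cases $\xi_p=1$.

Conversely, let \eqref{eq:f} fail at $p$. Put $g=\bar u(p^jC_0)$ with $C_0$ unimodular of size $n$, and with even diagonal if $p=2$ and $n$ is even. Maximal lattices have level dividing $p$ for odd $p$, and dividing $8$ for $p=2$; in either case the level divides $p^j$. So $\eta_N$ extends to a character of $\tK_0(p^j)$, a group that contains $g$. Thus $\eta_N(g^{-1}bg)=\eta(b)$ for all $b\in\tP(\Z_p)\cap g\tK_0(N)g^{-1}$.

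For such $b$, \eqref{eq:block} gives $C_0[a]=C_0+p^jY$ with $Y$ integral and symmetric, so $(\det a)^2\equiv1\bmod p^j$. If $p=2$ and $n$ is even, then $\tr C_0^{-1}Y$ is even, and the congruence holds modulo $2^{j+1}$. In each case the congruence defines a proper subgroup of $\Z_p^\times$ containing $-1$. Let $\xi_p\ne1$ be trivial on it. Then the local space of $\xi_p$ contains a nonzero function supported on $\tP(\Z_p)g\tK_0(N)$. Taking $\xi$ trivial at the other primes, we get $\cC_\xi\ne0$.
\end{proof}

\begin{remark}
If \eqref{eq:f} holds, then in every weight $\cM(N)$ is the direct sum of $\cE$ and the space of forms vanishing at all zero-dimensional cusps. Indeed, $c(\cM(N))$ then lies in $I$, so it is the image of the generalized eigenspace of the $\mathcal H_p$, $p\nmid2N$, for the Eisenstein eigenvalues. The kernel of $c$ on this space contains no eigenvector by Proposition \ref{prop:c}, so it is zero. The generalized eigenspace therefore equals $\cE$.
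\end{remark}

\end{document}
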